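\documentclass[reqno]{amsart}
\usepackage{amsfonts, amsmath, amsthm, amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\re}{\operatorname{Re}}

\title[The Wallach set in the Dunkl setting]
{Riesz distributions and the Wallach set in the Dunkl setting of type A: an elementary approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of R\"osler's theorem that a Riesz distribution in the Dunkl setting of type A is a positive measure precisely when its index lies in the generalized Wallach set. The proof is an induction on the number of variables. Away from the origin, a Riesz distribution locally factors through one in fewer variables, and at the origin it is controlled by its homogeneity. No Laplace transform, Dunkl kernel or Jack polynomial is needed. The same argument determines exactly which Riesz distributions are complex measures, and so sharpens the known necessary condition.
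\end{abstract}

\maketitle

\section{Introduction}

On a symmetric cone, the normalized complex powers of the determinant form an entire family of tempered distributions, the Riesz distributions \cite[Chapter VII]{FK}. The simplest example is the family $x_+^{\mu-1}/\Gamma(\mu)$ for the half-line $\R_+=\,]0,\infty[$. It consists of positive measures for $\mu>0$ and passes through the point mass $\delta_0$ at $\mu=0$. For a cone of rank $n$ and Peirce constant $d$, Gindikin \cite{G} showed that the positive measures in the family correspond to the indices in the Wallach set
$$ \Bigl\{0,\frac d2,\ldots,\frac d2(n-1)\Bigr\}\,\cup\,\Bigl]\frac d2(n-1),\infty\Bigr[\,. $$
The complex measures in the family are known as well, see Sokal \cite{S} and the references there.

In Dunkl theory of type $A_{n-1}$, the cone is replaced by $\R_+^n$ and the number $d/2$ by an arbitrary multiplicity $k>0$, which we fix from now on. For $x\in\R^n$ and $\mu\in\C$ put
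\begin{gather*}
D(x)=\prod_{i=1}^n x_i,\qquad \omega_k(x)=\prod_{1\le i<j\le n}|x_i-x_j|^{2k},\qquad \mu_0=k(n-1),\\
d_n=\prod_{j=1}^n\frac{\Gamma(1+jk)}{\Gamma(1+k)},\qquad \Gamma_n(\mu)=\prod_{j=1}^n\Gamma\bigl(\mu-k(j-1)\bigr).
\end{gather*}
For $\re\mu>\mu_0$, the Riesz distribution $R_\mu=R_\mu^n$ on $\R^n$ is the tempered measure
\begin{equation}\label{def}
\langle R_\mu,\varphi\rangle=\frac{1}{d_n\Gamma_n(\mu)}\int_{\R_+^n}\varphi(x)D(x)^{\mu-\mu_0-1}\omega_k(x)\,dx .
\end{equation}
Liu \cite{L} showed that $R_\mu$ continues holomorphically to all $\mu\in\C$. The main theorem of R\"osler's paper \cite[Theorem 5.15]{R} has two parts. It states that $R_\mu$ is a positive measure if and only if $\mu$ lies in the generalized Wallach set
$$ W_k=\{0,k,\ldots,k(n-1)\}\,\cup\,]k(n-1),\infty[\,, $$
and that $R_\mu$ can be a complex measure only if $\re\mu>\mu_0$ or
\begin{equation}\label{old}
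\mu\in[0,\infty[\,\cap\,\bigl(\{0,k,\ldots,k(n-1)\}-\mathbb N_0\bigr).
\end{equation}
The proof in \cite{R} develops a Laplace transform for distributions, based on the positive integral representation of the Dunkl kernel. It then uses the Jack polynomial expansion of the Bessel function, the Kadell--Macdonald integral, Yan's binomial formula, a version of the Shanbhag principle \cite{CL}, and a criterion from \cite{S}. Subsequent work \cite{B1,B2} quotes the theorem from \cite{R}, and we know of no other proof.

In this paper we prove both parts directly from \eqref{def}, with elementary distribution theory. Our result (Theorem \ref{main}) is somewhat stronger, as it replaces \eqref{old} by the exact condition: $R_\mu$ is a complex measure if and only if $\re\mu>\mu_0$ or $\mu\in\{0,k,\ldots,k(n-1)\}$.

The argument rests on two observations. First, near a point of $\overline{\R_+^n}$ with exactly $s\ge1$ nonzero coordinates, $R^n_\mu$ is the product of $R^{n-s}_{\mu-ks}$, an explicit density, and the factor $1/\Gamma_s(\mu)$. This accounts for the shift by $k$ in the Wallach set, and it reduces every question away from the origin to fewer variables. Second, $R_\mu^n$ is homogeneous, and this settles what happens at the origin.

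Some of these ideas have predecessors. Sokal \cite[Proposition 2.3]{S} observed that the formula for a Riesz distribution on the open cone survives analytic continuation, and \cite{R} makes use of this. Our factorization lemma extends the observation from the open cone to its boundary faces. Descent to lower rank near nonzero points is familiar from the study of invariant distributions on matrix spaces, see for instance \cite{RS,M}, where a large group is available. The scaling argument at the origin is standard for homogeneous distributions, cf.\ \cite[Section 3.2]{H}.

Section \ref{dunkl} recalls the little that we need about Dunkl operators. In Section \ref{riesz} we include the proof of the analytic continuation, so that no result of \cite{L} or \cite{R} has to be assumed, and we establish the factorization. Section \ref{wallach} contains the main theorem. There we also recover the explicit form of $R_\mu$ at the discrete Wallach points.

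\section{Dunkl operators for root system $A_{n-1}$}\label{dunkl}

We write $\mathcal D$ and $\mathcal S$ for the spaces of test functions and of Schwartz functions. A complex measure always means a complex Radon measure, that is, a distribution of order zero. Recall that a distribution which is nonnegative on nonnegative test functions is a positive Radon measure, and that this property can be checked locally \cite[Chapter II]{H}. A family of distributions is called holomorphic if its pairing with each test function is holomorphic.

Let $\sigma_{ij}$ be the transposition of $x_i$ and $x_j$. The Dunkl operators \cite{D} of type $A_{n-1}$ are
$$ T_if=\partial_if+k\sum_{j\ne i}\frac{f-\sigma_{ij}f}{x_i-x_j},\qquad 1\le i\le n. $$
They map $\mathcal D(\R^n)$ into itself and are continuous on $\mathcal S(\R^n)$, see \cite{dJ}. They are also skew-symmetric: for $f\in C^1(\R^n)$ and $\varphi\in\mathcal D(\R^n)$,
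\begin{equation}\label{skew}
\int_{\R^n}(T_if)\,\varphi\,\omega_k\,dx=-\int_{\R^n}f\,(T_i\varphi)\,\omega_k\,dx.
\end{equation}
This well-known formula follows by integrating the identity
$$ (\varphi\,T_if+f\,T_i\varphi)\,\omega_k=\partial_i(f\varphi\,\omega_k)-k\sum_{j\ne i}\frac{\varphi\,\sigma_{ij}f+f\,\sigma_{ij}\varphi}{x_i-x_j}\,\omega_k\,. $$
Indeed, all terms are integrable because $k>0$, the function $f\varphi\,\omega_k$ is absolutely continuous in $x_i$, and the $j$-th summand is odd under $\sigma_{ij}$.

\section{Riesz distributions and their local structure}\label{riesz}

We begin with the analytic continuation. It is due to \cite{L}, and the computation below is the one in \cite[Lemma 5.4 and Corollary 5.6]{R}. Put $P=(-1)^nT_1\cdots T_n$.

\begin{lemma}\label{cont}
The family \eqref{def} has a unique holomorphic extension $\C\to\mathcal S'(\R^n)$. For $\varphi\in\mathcal S(\R^n)$ and $N\in\mathbb N_0$ with $\re\mu+N>\mu_0$, it is given by
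\begin{equation}\label{shift}
\langle R_\mu,\varphi\rangle=\langle R_{\mu+N},P^N\varphi\rangle.
\end{equation}
\end{lemma}

\begin{proof}
Let $a=\mu-\mu_0-1$ and assume $\re a>2$. For $1\le i\le n+1$ define $h_i\in C^1(\R^n)$ by $h_i(x)=D(x)^{a-1}x_i\cdots x_n$ on $\R_+^n$ and $h_i=0$ elsewhere. For $i\le n$ we have $\partial_ih_i=ah_{i+1}$, and $(h_i-\sigma_{ij}h_i)/(x_i-x_j)$ equals $h_{i+1}$ if $j<i$ and $0$ if $j>i$. Hence $T_ih_i=(a+k(i-1))h_{i+1}$, so that
$$ T_n\cdots T_1h_1=\frac{\Gamma_n(\mu)}{\Gamma_n(\mu-1)}\,h_{n+1}\,. $$
By \eqref{skew}, this gives $\langle R_{\mu-1},\varphi\rangle=\langle R_\mu,P\varphi\rangle$ for $\varphi\in\mathcal D(\R^n)$. The identity extends to $\varphi\in\mathcal S(\R^n)$ by density, and to $\re\mu>\mu_0+1$ by holomorphy. Thus the right side of \eqref{shift} does not depend on $N$, and it defines the extension. Uniqueness follows from the identity theorem.
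\end{proof}

For $t>0$ write $\varphi_t(x)=\varphi(tx)$. We fix $\theta\in\mathcal S(\R)$ with $\theta(u)=e^{-u}$ for $u>-1$, and put $g(x)=\theta(x_1)\cdots\theta(x_n)$.

\begin{lemma}\label{basic}
For every $\mu\in\C$, the following hold.
\begin{enumerate}
\item[\rm(1)] $R_\mu$ is $S_n$-invariant and vanishes outside $\overline{\R_+^n}$.
\item[\rm(2)] $\langle R_\mu,\varphi_t\rangle=t^{-n\mu}\langle R_\mu,\varphi\rangle$ for all $t>0$ and $\varphi\in\mathcal S(\R^n)$.
\item[\rm(3)] $R_\mu\ne0$. If $\mu$ is real, then $\langle R_\mu,g\rangle>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\re\mu>\mu_0$, parts (1) and (2) are read off from \eqref{def}, and they persist under analytic continuation. Likewise, \eqref{def} remains true for all $\mu$ if $\varphi\in\mathcal D(\R_+^n)$. As the poles of $\Gamma_n$ are real, this shows that $R_\mu\neq0$ for non-real $\mu$. On the $S_n$-invariant open set $]-1,\infty[^n$ we have $T_ig=-g$, and therefore $P^Ng=g$. So for real $\mu$ and large $N$, formula \eqref{shift} gives $\langle R_\mu,g\rangle=\langle R_{\mu+N},g\rangle>0$.
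\end{proof}

We now come to the key lemma. For $1\le s\le n$ and $c>0$, write $x=(x',x'')\in\R^s\times\R^{n-s}$ and put
$$ U_{s,c}=\,]c,\infty[^{\,s}\,\times\,]-\infty,c[^{\,n-s},\qquad q_s(x)=\prod_{i\le s<j}(x_i-x_j)^{2k}. $$
The function $q_s$ is smooth and strictly positive on $U_{s,c}$. With $D$ and $\omega_k$ taken in $s$ variables,
$$ \rho_{s,\mu}=D(x')^{\mu-k(n-1)-1}\omega_k(x')\,dx' $$
is a nonzero complex measure on $]c,\infty[^{\,s}$. It is entire in $\mu$, and positive for real $\mu$. To include the case $s=n$, we put $d_0=\Gamma_0=1$ and let $R^0_\nu$ be the unit mass on the one-point space $\R^0$.

\begin{lemma}[Local factorization]\label{factor}
For every $\mu\in\C$,
\begin{equation}\label{fact}
R^n_\mu=\frac{d_{n-s}}{d_n\Gamma_s(\mu)}\;q_s\cdot\bigl(\rho_{s,\mu}\otimes R^{n-s}_{\mu-ks}\bigr)\qquad\text{on }U_{s,c}\,.
\end{equation}
\end{lemma}

\begin{proof}
For $\re\mu>\mu_0$, both sides are given by densities. These agree because $\omega_k(x)=q_s(x)\,\omega_k(x')\,\omega_k(x'')$ on $U_{s,c}$ and
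$$ \Gamma_n(\mu)=\Gamma_s(\mu)\,\Gamma_{n-s}(\mu-ks),\qquad \mu-k(n-1)=(\mu-ks)-k(n-s-1). $$
Now apply both sides of \eqref{fact} to a test function of the form $\varphi'(x')\varphi''(x'')/q_s(x)$, where $\varphi'$ and $\varphi''$ are test functions on the two factors of $U_{s,c}$. The results are entire functions of $\mu$, so they coincide on $\C$. Such test functions span a dense subspace of $\mathcal D(U_{s,c})$, and the lemma follows.
\end{proof}

\section{The generalized Wallach set}\label{wallach}

We first treat the discrete Wallach points.

\begin{proposition}\label{discrete}
For $r\in\{0,\ldots,n-1\}$, the distribution $R^n_{kr}$ is a positive measure. Moreover, $R_0^n$ is a positive multiple of $\delta_0$.
\end{proposition}

\begin{proof}
We use induction on $n$, and consider \eqref{fact} with $\mu=kr$.

If $s>r$, then $\Gamma_s(\mu)$ contains the factor $\Gamma(\mu-kr)$. Hence $1/\Gamma_s(kr)=0$, and $R^n_{kr}$ vanishes on $U_{s,c}$. For $n=1$ this is the only case. If $1\le s\le r$, then $\Gamma_s(kr)>0$, and $R^{n-s}_{k(r-s)}$ is positive by the induction hypothesis. Hence $R^n_{kr}$ is positive on $U_{s,c}$.

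After a permutation of the coordinates, every nonzero point of $\overline{\R_+^n}$ lies in some $U_{s,c}$: let $s$ be the number of its nonzero coordinates, and take $c$ smaller than each of these. In view of Lemma \ref{basic}(1), we conclude that $R_{kr}$ is positive on $\R^n\setminus\{0\}$, and that it vanishes there if $r=0$.

To pass to the origin, choose $\chi\in\mathcal D(\R^n)$ with $0\le\chi\le1$ and $\chi=1$ near $0$. For $\varphi\in\mathcal D(\R^n)$, Lemma \ref{basic}(2) gives
$$ \langle R_{kr},\varphi\rangle=\langle R_{kr},(1-\chi_t)\varphi\rangle+t^{-nkr}\langle R_{kr},\chi\,\varphi_{1/t}\rangle. $$
As $t\to\infty$, we have $\chi\,\varphi_{1/t}\to\varphi(0)\chi$ in $\mathcal D(\R^n)$. If $r\ge1$ and $\varphi\ge0$, then the first term on the right is nonnegative and the second tends to $0$. Thus $R_{kr}$ is positive. If $r=0$, then the first term vanishes, and we obtain $R_0=\langle R_0,\chi\rangle\,\delta_0$. The constant equals $\langle R_0,g\rangle$, which is positive by Lemma \ref{basic}(3).
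\end{proof}

\begin{theorem}\label{main}
Let $k>0$, $n\ge1$ and $\mu\in\C$.
\begin{enumerate}
\item[\rm(1)] $R^n_\mu$ is a complex measure if and only if $\mu\in\{0,k,\ldots,k(n-1)\}$ or $\re\mu>k(n-1)$.
\item[\rm(2)] $R^n_\mu$ is a positive measure if and only if $\mu\in\{0,k,\ldots,k(n-1)\}\,\cup\,]k(n-1),\infty[$.
\end{enumerate}
\end{theorem}

\begin{proof}
In both parts, sufficiency follows from \eqref{def} and Proposition \ref{discrete}. It remains to prove necessity.

(1) We again use induction on $n$. Suppose that $R^n_\mu$ is a complex measure. For $\varphi\in\mathcal D(\R^n)$, Lemma \ref{basic}(2) and dominated convergence give
\begin{equation}\label{limit}
t^{-n\mu}\langle R^n_\mu,\varphi\rangle=\int_{\R^n}\varphi(tx)\,dR^n_\mu(x)\;\longrightarrow\;\varphi(0)\,R^n_\mu(\{0\})\qquad(t\to\infty).
\end{equation}
Since $R^n_\mu\ne0$, the function $t^{-n\mu}$ has a finite limit as $t\to\infty$. Hence $\mu=0$ or $\re\mu>0$. This is the assertion for $n=1$.

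Now let $n\ge2$ and $\re\mu>0$. Then $1/\Gamma_1(\mu)=1/\Gamma(\mu)\ne0$, so \eqref{fact} with $s=1$ shows that $\rho_{1,\mu}\otimes R^{n-1}_{\mu-k}$ has order zero on $U_{1,c}$. Pairing in the first variable with a fixed test function $\psi$ such that $\langle\rho_{1,\mu},\psi\rangle=1$, we see that $R^{n-1}_{\mu-k}$ has order zero on $]-\infty,c[^{\,n-1}$. As $c>0$ is arbitrary, $R^{n-1}_{\mu-k}$ is a complex measure. By the induction hypothesis, $\mu-k\in\{0,k,\ldots,k(n-2)\}$ or $\re(\mu-k)>k(n-2)$, as required.

(2) Suppose that $R_\mu$ is a positive measure. As it is nonzero, there is a test function $\varphi\ge0$ with $\langle R_\mu,\varphi\rangle>0$. By Lemma \ref{basic}(2), we then have $t^{-n\mu}\ge0$ for all $t>0$. Hence $\mu$ is real, and part (1) applies.
\end{proof}

\begin{remark}
The points $0,k,\ldots,k(n-1)$ belong to the set in \eqref{old}, so Theorem \ref{main} contains both parts of \cite[Theorem 5.15]{R}. It also rules out all other points of that set. For example, if $n=2$ and $k=3/2$, then \eqref{old} admits $\mu=1/2$. Here \eqref{fact} exhibits the factor $R^1_{-1}=\delta_0'$, so $R_{1/2}$ is not a measure. By \cite[Section 7]{B1}, the Dunkl-type zeta distribution of index $\mu$ is a complex measure exactly when $R_\mu$ is. The criterion in part (1) therefore applies to these distributions too.
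\end{remark}

Finally, we recover the explicit formulas of \cite[Corollary 5.10 and Theorem 5.11]{R}. They are not needed for Theorem \ref{main}. To fix the constants, we use the Laguerre case of Selberg's integral (see \cite{FW}),
\begin{equation}\label{selberg}
\int_{\R_+^n}e^{-(x_1+\cdots+x_n)}D(x)^{\mu-\mu_0-1}\omega_k(x)\,dx=d_n\Gamma_n(\mu),\qquad\re\mu>\mu_0.
\end{equation}
For $\sigma\in S_n$, let $m^\sigma$ denote the image of a measure $m$ under $\sigma$.

\begin{corollary}
We have $R^n_0=\delta_0$, and for $1\le r\le n-1$,
\begin{equation}\label{explicit}
R^n_{kr}=\frac1{n!}\sum_{\sigma\in S_n}\bigl(R^r_{kn}\otimes\delta_0\bigr)^\sigma,
\end{equation}
where $\delta_0$ is the point mass at the origin of $\R^{n-r}$. In particular, the support of $R^n_{kr}$ consists of the points of $\overline{\R_+^n}$ with at most $r$ nonzero coordinates.
\end{corollary}

\begin{proof}
By \eqref{selberg} and analytic continuation, $\langle R_\mu,g\rangle=1$ for all $\mu$. Hence $R_0=\delta_0$ by Proposition \ref{discrete}.

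Let $r\ge1$. The set $\overline{\R_+^n}$ is the union of the faces $F_s=\R_+^s\times\{0\}$, $0\le s\le n$, and their images under $S_n$. By \eqref{limit}, a Riesz measure with positive index has no mass at the origin. Thus $R^n_{kr}$ has no mass on $F_0$. For $s\geq1$, we apply \eqref{fact} and let $c\to0$. There is no mass on $F_s$ if $s<r$, because $R^{n-s}_{k(r-s)}(\{0\})=0$, and none if $s>r$, because $1/\Gamma_s(kr)=0$. For $s=r$ we have $R_0^{n-r}=\delta_0$ and $q_r(x',0)=D(x')^{2k(n-r)}$. So on $F_r$, the measure $R^n_{kr}$ is a constant multiple of
$$ D(x')^{kn-k(r-1)-1}\omega_k(x')\,dx'\otimes\delta_0\,, $$
and hence of $R^r_{kn}\otimes\delta_0$. By $S_n$-invariance, \eqref{explicit} holds up to a constant factor. This factor is $1$, since both sides take the value $1$ on $g$.
\end{proof}

\end{document}
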